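\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\title{\bf Minimal length, maximal momentum and the exact range of the entropic force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum uncertainty adds to Verlinde's entropic force a term
proportional to $\Delta p/\Delta x$. For generalized uncertainty
principles, this term has been estimated by saturating an
uncertainty inequality or by choosing special states. We determine
its exact range, at each mean momentum and to all orders, for every
algebra $[x,p]=i\hbar f(p)$ with a minimal length and a maximal
momentum. In these algebras no state saturates the usual inequality.
We also find a necessary and sufficient condition on $f$ for the
force to be bounded, and sharp upper bounds on $\Delta p/\Delta x$
that hold in any number of dimensions.
\end{abstract}

\section{Introduction}

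A shortest resolvable distance is expected in many approaches to
quantum gravity, and doubly special relativity suggests a largest
momentum as well (see \cite{Hoss} for a review). Both features are
modelled by a Generalized Uncertainty Principle (GUP),
\begin{eqnarray}\label{gup}
[x,p]=i\hbar f(p),\qquad
\Delta x\,\Delta p\geq\frac{\hbar}{2}\langle f(p)\rangle .
\end{eqnarray}
Common choices are $f=1+\beta p^2$ \cite{KMM}, the function
$f=1-2\alpha p+4\alpha^2p^2$ of Ali, Das and Vagenas \cite{ADV}, and
Pedram's $f=(1-\beta p^2)^{-1}$ \cite{Ped}.

The GUP enters the theory of inertia through Verlinde's entropic
force \cite{Ver}. A particle of mass $m$ near a holographic screen
at the Unruh temperature is assumed to obey
\begin{eqnarray}\label{ver}
\Delta S=2\pi k_B\frac{mc}{\hbar}\Delta x,\qquad
T=\frac{\hbar a}{2\pi k_Bc},\qquad T\Delta S=F\Delta x,
\end{eqnarray}
which gives $F=ma$. Santos and Vancea \cite{SV} read $\Delta x$ as a
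quantum uncertainty and wrote the first law as
$T\Delta S=F\Delta x+v\Delta p$. Here $v$ is the derivative of the
kinetic energy, which we evaluate at the mean momentum
$q=\langle p\rangle$. They added to $\Delta S$ either
$2\pi k_B\Delta p/mc$ or $2\pi k_Bv\Delta p/mc^2$. The outcome is
\begin{eqnarray}\label{force}
F=ma+A(q)\frac{\Delta p}{\Delta x},\qquad
A=\frac{\hbar a}{mc^2}-v\quad\mbox{or}\quad
A=\Big(\frac{\hbar a}{mc^3}-1\Big)v .
\end{eqnarray}
They then put $\Delta p=\hbar/2\Delta x$. Ghosh \cite{Gho} used the
saturated GUP instead, and Nozari, Pedram and Molkara \cite{NPM}
extended his calculation with the aim of including a maximal
momentum. The resulting force laws have the form
\begin{eqnarray}\label{old}
F=ma+\frac{\hbar A\,\zeta}{2(\Delta x)^2}
\left(1+\frac{\beta\hbar^2\zeta}{4(\Delta x)^2}\right).
\end{eqnarray}
Ghosh has $\zeta=1$. The two main laws of Ref.~\cite{NPM} have
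$\zeta=1+\beta q^2$, and $\zeta=1-2\alpha q$ with $\beta=4\alpha^2$.
Later, Bagchi and Fring \cite{BF} evaluated (\ref{force}) in special
coherent states and gave values of $\Delta p/\Delta x$ for two
higher order algebras. Recently, Mureika and Vagenas \cite{MV}
expanded saturated GUPs to correct a related quantity, the maximal
force of order $c^4/G$ \cite{Gib}.

These calculations presuppose that some state turns (\ref{gup}) into
an equality. Detournay, Gabriel and Spindel \cite{DGS} showed that
maximal localization requires a variational principle instead.
Abdelkhalek {\it et al.} \cite{Abd} obtained the optimal trade-off
between $\Delta x$ and $\Delta p$ from a ground state problem, and
their work is the closest to ours in method. It treats even convex
$f$ with unbounded momentum, and gives the lower boundary of the
uncertainty region, where $q=0$. It therefore covers neither a
moving particle nor a maximal momentum, and it does not bound the
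force from above.

In what follows we take (\ref{force}) as given, with $A$ arbitrary,
and find which forces quantum states can produce. The main results
are the exact law (\ref{law}), its expansion (\ref{exp}), the
criterion (\ref{crit}) for a bounded force, and the sharp bounds
(\ref{planck}) and (\ref{univ}). They show that the second law of
Ref.~\cite{NPM} misses a term of order $\alpha^2$, and that no state
reaches the higher order values of Ref.~\cite{BF}.

\section{Exact entropic force law with minimal length and maximal momentum}

Let $f$ be continuous and positive on an interval $(p_-,p_+)$
containing zero, with $f(0)=1$. The variable
\begin{eqnarray}
k(p)=\int_0^p\frac{dp'}{f(p')}
\end{eqnarray}
ranges over an interval $I=(k_-,k_+)$, and we denote the inverse
function by $P(k)$. On $L^2(I)$ we have $x=i\hbar\,d/dk$ and
$p=P(k)$. As in Ref.~\cite{Abd}, the position distribution is given
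by the Fourier transform of the wave function extended by zero. Then
$\Delta x$ is finite exactly when $\psi\in H^1_0(I)$, that is, when
$\psi'$ is square integrable and $\psi(k_\pm)=0$. The smallest
$\Delta x$ is \cite{DGS,MNT,BPW}
\begin{eqnarray}\label{ell}
\ell=\frac{\pi\hbar}{k_+-k_-}.
\end{eqnarray}
We assume throughout that $\ell>0$. We speak of a maximal momentum
when $p_\pm$ are finite. States may be pure or mixed, and have
finite $\Delta x$ and $\Delta p$.

We need two standard facts. First, consider a mixture of wave
functions $\psi_i$ with weights $w_i$, translated so that
$\langle x\rangle=0$, and put $\phi=(\sum w_i|\psi_i|^2)^{1/2}$. The
Schwarz inequality gives $\phi'^2\leq\sum w_i|\psi_i'|^2$, so that
\begin{eqnarray}\label{pure}
\Delta x\geq\hbar\|\phi'\| .
\end{eqnarray}
The pure state $\phi e^{itk^2}$ has the same momentum distribution,
and its position variance is
$\hbar^2\|\phi'\|^2+4\hbar^2t^2(\Delta k)^2$. Hence every triple
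$(q,\Delta p,\Delta x)$ of a mixed state occurs in a pure state, and
$\Delta x$ can be increased at will. Second, for a real locally
Lipschitz function $W$ and a wave function of compact support in
$I$, integration by parts gives
\begin{eqnarray}\label{ric}
\|\psi'\|^2=\|\psi'+W\psi\|^2
+\int\Big(\frac{dW}{dk}-W^2\Big)|\psi|^2dk .
\end{eqnarray}
If $dW/dk-W^2\geq0$, the last integral is a lower bound on
$\|\psi'\|^2$ for all $\psi\in H^1_0(I)$, by density and Fatou's
lemma.

Now fix $q$ and write $y=P(k)-q$ and $s=\langle y^2\rangle$. In a
state of mean $q$ we have $s=(\Delta p)^2$. The positivity of
$(p_+-P)(P-p_-)$ restricts this variance to
\begin{eqnarray}
0<s<s_q\equiv(p_+-q)(q-p_-),
\end{eqnarray}
where $s_q=\infty$ if the momentum is unbounded.

Let $X(\nu,s)$ be the infimum of $(\Delta x)^2$ over states with
$\langle y\rangle=\nu$ and $\langle y^2\rangle=s$. Mixing states
with $\langle x\rangle=0$ shows that $X$ is a convex function on a
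convex set. Packets that are narrow in $k$ approach every point of
the arc $(y,y^2)$, so this set contains the interior of the convex
hull of the arc. In particular $(0,s)$ is an interior point for
$0<s<s_q$, and $X$ has a supporting plane there. Thus, for some
$\lambda$ and $\mu$, the function $X(\nu,s')+\lambda s'+\mu\nu$ is
smallest at $(\nu,s')=(0,s)$. For any $\lambda$ and $\mu$, equation
(\ref{pure}) shows that the infimum of this function is
\begin{eqnarray}\label{E}
E(\lambda,\mu)=\inf_{\|\psi\|=1}\int_I
\Big[\hbar^2|\psi'|^2+(\lambda y^2+\mu y)|\psi|^2\Big]dk .
\end{eqnarray}
With $X(s)\equiv X(0,s)$, we obtain the optimal uncertainty relation
at mean momentum $q$,
\begin{eqnarray}\label{dual}
(\Delta x)^2\geq X(s)=\max_{\lambda,\mu}\big[E(\lambda,\mu)-\lambda s\big].
\end{eqnarray}
Every value of $(\Delta x)^2$ above $X(s)$ occurs. This extends the
convexity method of Ref.~\cite{Abd}, where $\mu=0$ and
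$\lambda\geq0$. Negative $\lambda$ corresponds to an inverted
oscillator, which Lewis and Takeuchi \cite{LT} related to the branch
$\Delta p\sim\Delta x$ of the quadratic GUP.

Suppose now that there is a maximal momentum. Then $y$ is bounded,
and $E$ is the lowest Dirichlet eigenvalue of
$-\hbar^2d^2/dk^2+\lambda y^2+\mu y$. It is simple, and therefore
analytic in $\lambda$ and $\mu$ \cite{Kato}, with
\begin{eqnarray}\label{HF}
\partial_\mu E=\langle y\rangle,\qquad
\partial_\lambda E=\langle y^2\rangle .
\end{eqnarray}
At a maximizing pair in (\ref{dual}), the ground state thus has mean
$q$, variance $s$ and $(\Delta x)^2=X(s)$. So the bound is attained.

The function $X$ is strictly convex. If it were affine on a segment,
a maximizing pair for the midpoint would be maximizing on the whole
segment, and one ground state would have several variances.
Moreover, $X\to\infty$ at both ends of $(0,s_q)$. Otherwise a
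sequence of ground states would be bounded in $H^1_0(I)$, and a
subsequence would converge uniformly to a normalized function with
$\langle y^2\rangle=0$ or $\langle(p_+-P)(P-p_-)\rangle=0$. This is
impossible, since both weights are positive almost everywhere.

Because $y$ takes both signs, $E\to-\infty$ as $\mu\to\pm\infty$. We
may therefore define the finite concave function
\begin{eqnarray}\label{calE}
{\cal E}(\lambda)=\max_\mu E(\lambda,\mu).
\end{eqnarray}
By (\ref{dual}), all states of mean $q$ satisfy
\begin{eqnarray}\label{lines}
(\Delta x)^2+\lambda(\Delta p)^2\geq{\cal E}(\lambda).
\end{eqnarray}
By (\ref{HF}), the ground state at the maximizing $\mu$ has mean $q$
and gives equality. Taking $\lambda=0$, we find that the minimal
length at momentum $q$ is $\ell(q)={\cal E}(0)^{1/2}$.

For $\Delta x>\ell(q)$, the equation $X(s)=(\Delta x)^2$ has exactly
two roots $s_-<s_+$, and the allowed variances fill $[s_-,s_+]$. A
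supporting line of $X$ has negative slope at $s_-$ and positive
slope at $s_+$. Hence (\ref{lines}) is an equality at $s_-$ for some
$\lambda>0$, and at $s_+$ for some $\lambda<0$. Solving
(\ref{lines}) for $\Delta p$, we arrive at the force law
\begin{eqnarray}\label{law}
F_-&=&ma+\frac{A(q)}{\Delta x}
\left[\max_{\lambda>0}\frac{{\cal E}(\lambda)-(\Delta x)^2}{\lambda}\right]^{1/2},
\nonumber\\
F_+&=&ma+\frac{A(q)}{\Delta x}
\left[\min_{\lambda<0}\frac{{\cal E}(\lambda)-(\Delta x)^2}{\lambda}\right]^{1/2}.
\end{eqnarray}
\emph{For every algebra with a minimal length and a maximal
momentum, the forces possible at given $q$ and $\Delta x>\ell(q)$
fill exactly the closed interval with ends $F_-$ and $F_+$. Each of
them occurs in a pure state.}

Saturation of (\ref{gup}) cannot give this law. Indeed, with $\phi$
as in (\ref{pure}),
\begin{eqnarray}\label{rob}
\langle f\rangle=-2\int y\phi\phi'dk\leq2\Delta p\,\|\phi'\|
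\leq\frac{2}{\hbar}\Delta p\,\Delta x .
\end{eqnarray}
Equality requires $\phi'=-\kappa y\phi$ for a constant $\kappa$, so
that
\begin{eqnarray}\label{sq}
\phi\propto e^{-\kappa U},\qquad U(k)=\int_{k(q)}^k y\,dk .
\end{eqnarray}
If $y$ and $I$ are bounded, this function does not vanish at
$k_\pm$. \emph{With both cutoffs present, no state saturates}
(\ref{gup}).

The algebras of Ref.~\cite{NPM} escape this conclusion because their
momentum is unbounded. With $p$ a signed variable, they have the
form $f=1-2\alpha p+\beta p^2$ on the whole line, where
$\beta>\alpha^2$. At a small distance $\varrho$ from an end of $I$
we have $|y|\sim1/\beta\varrho$ and $\phi^2=o(\varrho)$, so
(\ref{rob}) remains valid. The functions (\ref{sq}) are now the
squeezed states of Ref.~\cite{KMM}, shifted in momentum. They vanish
like $\varrho^{\kappa/\beta}$ and are admissible for
$\kappa>\beta/2$. They have mean $q$ and
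$2\kappa s=\langle f\rangle=f(q)+\beta s$, so every $q$ and every
$s>0$ occur. The range of the force is therefore bounded by
\begin{eqnarray}\label{quad}
F_\pm=ma+\frac{A(q)}{\hbar\beta}
\left[1\pm\sqrt{1-\frac{\hbar^2\beta f(q)}{(\Delta x)^2}}\,\right].
\end{eqnarray}
The first two terms of the expansion of $F_--ma$ give (\ref{old})
with $\zeta=f(q)$. This agrees with the first law of
Ref.~\cite{NPM}. In the second law, $1-2\alpha q$ should be
$1-2\alpha q+4\alpha^2q^2$. The last term is lost there when
$\langle p^2\rangle$ is replaced by $(\Delta p)^2$.

\section{Entropic force law for large position uncertainty}

In this section we make $F_-$ explicit for large $\Delta x$ by
bounding $X(s)$ from both sides as $s\to0$. The momentum may be
bounded or unbounded. We assume only that $f$ is smooth on an
interval $|y|\leq2\delta$ inside its domain. We regard $f$ as a
function of $y$, write $f_n$ for its $n$th derivative at $y=0$, and
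denote a Taylor polynomial of degree two at $y=0$ by the subscript
$[2]$. Define
\begin{eqnarray}
g=\frac{f-f_{[2]}}{y},\qquad h=\frac12fg'-\frac14g^2,\qquad
r=\frac{h-h_{[2]}}{y},
\end{eqnarray}
where a prime on a function of $y$ means $d/dy$. Both $g$ and $r$
are smooth and ${\cal O}(y^2)$. Since
$g=f_3y^2/6+f_4y^3/24+\cdots$, every state of mean $q$ and variance
$s$ has
\begin{eqnarray}
\langle f_{[2]}\rangle=\bar f\equiv f_0+\frac{f_2s}{2},\qquad
\langle h_{[2]}\rangle=bs,\qquad
b=\frac{f_1f_3}{6}+\frac{f_0f_4}{16}.
\end{eqnarray}

For the lower bound, take $W=\kappa y+g/2+r/(2\kappa)$ with $\kappa$
large. Using $d/dk=f\,d/dy$, we find on $|y|\leq2\delta$
\begin{eqnarray}
\frac{dW}{dk}-W^2&=&\kappa f_{[2]}-\kappa^2y^2+h_{[2]}
+\frac{fr'-gr}{2\kappa}-\frac{r^2}{4\kappa^2}\nonumber\\
&\geq&Q\equiv\kappa f_{[2]}-\kappa^2y^2+h_{[2]}
+\frac{C_1y-C_2y^2}{\kappa}.
\end{eqnarray}
The constants $C_i$ here and below do not depend on $\kappa$ or on
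the state. For large $\kappa$, the quadratic polynomial $Q$ obeys
$Q\leq-\kappa^2\delta^2/2$ whenever $|y|\geq\delta$. Introduce the
angle
\begin{eqnarray}
\theta=\frac{\pi}{2}\min\big\{1,\,(|y|/\delta-1)_+^2\big\},
\end{eqnarray}
where the subscript $+$ denotes the positive part. It satisfies
$(d\theta/dk)^2\leq C_3\theta$. We use the localization identity
\cite{CFKS}
\begin{eqnarray}
\|\psi'\|^2=\|(\psi\cos\theta)'\|^2+\|(\psi\sin\theta)'\|^2
-\big\langle(d\theta/dk)^2\big\rangle .
\end{eqnarray}
Apply (\ref{ric}) to the first term and drop the second. Since
$\sin\theta\geq2\theta/\pi$, this gives
\begin{eqnarray}
\|\psi'\|^2\geq\langle Q\rangle
+\Big\langle\frac{2\kappa^2\delta^2}{\pi^2}\theta^2-C_3\theta\Big\rangle
\geq\kappa\bar f-\kappa^2s+bs-\frac{C_2s}{\kappa}-\frac{C_4}{\kappa^2}.
\end{eqnarray}
The choice $\kappa=\bar f/(2s)$ yields
$X(s)/\hbar^2\geq\bar f^2/(4s)+bs-{\cal O}(s^2)$.

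For the upper bound, take
$\psi=N(e^{-\kappa U}-e^{-\kappa U_0})_+$, with $U$ from (\ref{sq})
and $U_0>0$ so small that the support lies in $|y|\leq\delta$. Then
$\langle y\rangle=0$ exactly, because $y\,dk=dU$ and $\psi$ is a
function of $U$. The minimum of $U$ is nondegenerate, so
$N={\cal O}(\kappa^{1/4})$, and $\psi'+\kappa y\psi$ is
exponentially small in $\kappa$. Up to exponentially small errors,
integration by parts gives
\begin{eqnarray}\label{stein}
2\kappa\langle yB\rangle=\langle fB'\rangle
\end{eqnarray}
for any smooth $B(y)$. With $B=y$ we see that $\kappa s$ stays
between two positive constants. As $s$ is continuous in $\kappa$, it
takes all small positive values.

A smooth function that vanishes at $y=0$ has mean ${\cal O}(s)$.
Hence $B=y^3$ and $B=r$ give $\langle y^4\rangle={\cal O}(s^2)$ and
$\langle h-h_{[2]}\rangle={\cal O}(s^2)$. With $B=g$ we then get
\begin{eqnarray}
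\kappa\langle f-f_{[2]}\rangle
=\Big\langle h+\frac{g^2}{4}\Big\rangle+{\cal O}(s^2)
=bs+{\cal O}(s^2).
\end{eqnarray}
Equation (\ref{ric}) with $W=\kappa y$ now gives
$\|\psi'\|^2=\kappa\bar f-\kappa^2s+bs+{\cal O}(s^2)$, and
$\kappa\bar f-\kappa^2s\leq\bar f^2/(4s)$. The two bounds agree, so
\begin{eqnarray}
X(s)=\frac{\hbar^2}{4s}\Big(f_0+\frac{f_2s}{2}\Big)^2
+\hbar^2bs+{\cal O}(s^2).
\end{eqnarray}
Solving $X(s)=(\Delta x)^2$ for its smallest root, we obtain at
fixed $q$
\begin{eqnarray}\label{exp}
F_-&=&ma+\frac{\hbar A(q)f_0}{2(\Delta x)^2}
\bigg[1+\frac{\hbar^2f_0f_2}{8(\Delta x)^2}\nonumber\\
&&+\frac{\hbar^4f_0^2\,(12f_2^2+8f_1f_3+3f_0f_4)}{384(\Delta x)^4}
+{\cal O}\big((\Delta x)^{-6}\big)\bigg].
\end{eqnarray}
This is the extension of (\ref{old}) to an arbitrary GUP. The terms
with $f_3$ and $f_4$ depend on the shape of the optimal momentum
distribution. For example, for $f=(1-\beta p^2)^{-1}$ at $q=0$, the
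third term in the bracket is
$\frac{5}{16}\beta^2\hbar^4(\Delta x)^{-4}$. The usual replacement
of $\langle f(p)\rangle$ by $f(\Delta p)$ in (\ref{gup}) gives
$\frac{3}{16}$ in place of $\frac{5}{16}$.

\section{Maximal entropic force from the GUP}

We now turn to the other end of the range. In ordinary quantum
mechanics $\Delta p/\Delta x$ is unbounded. In the first subsection
we find when a minimal length bounds the force, and compute the
optimal constant. In the second we add a maximal momentum.

\subsection{Algebras with a minimal length}

Let $A$ be continuous on the real line, and suppose that
$|A(q)|/|q|^n$ lies between two positive constants for large $|q|$,
with $n\geq0$. Apart from the special value $a=mc^3/\hbar$, both
forms of $A$ in (\ref{force}) have $n=1$ if $v=q/m$, and $n=0$ if
$v\to\pm c$. Let $\varrho$ be the distance from $k$ to the nearer
end of $I$, and put $M_n=\sup_I|P|^{n+1}\varrho$.

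Hardy's inequality states that $\|\phi/\varrho\|\leq2\|\phi'\|$ on
$H^1_0(I)$ \cite{HLP}. The constant is optimal, and by scaling it
remains optimal for functions supported arbitrarily near one end.
Combining it with Jensen's inequality and (\ref{pure}), we find
\begin{eqnarray}
|q|^n\Delta p\leq\langle P^2\rangle^{(n+1)/2}
\leq\langle|P|^{2n+2}\rangle^{1/2}
\leq M_n\|\phi/\varrho\|\leq\frac{2M_n}{\hbar}\Delta x .
\end{eqnarray}
If $M_n$ is finite then so is $M_0$, and the force is bounded.

Conversely, let $M_n=\infty$. Reflecting $p$ if necessary, there is
a sequence of momenta $p_*\to+\infty$ with
$p_*^{n+1}\varrho_*\to\infty$, where $\varrho_*=k_+-k(p_*)$.
Superpose two real packets with equal weights. The first is fixed
and has momenta in a compact subset of $(0,p_0)$. The second is a
half sine wave on $k(p_*)<k<k(p_*)+\varrho_*/2$. For large $p_*$
this state has
\begin{eqnarray}
q\geq\frac{p_*}{2},\qquad\Delta p\geq\frac{p_*-p_0}{2},\qquad
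\Delta x={\cal O}(\hbar/\varrho_*),
\end{eqnarray}
so $|F-ma|\to\infty$. We conclude that \emph{the entropic force is
bounded over all states if and only if}
\begin{eqnarray}\label{crit}
\sup_p\;|p|^{n+1}\min\left\{\int_p^{p_+}\frac{dp'}{f(p')},\,
\int_{p_-}^p\frac{dp'}{f(p')}\right\}<\infty .
\end{eqnarray}
For $n=0$ this is a form of Muckenhoupt's condition for weighted
Hardy inequalities \cite{Muc}. If $f$ grows like $|p|^\gamma$, a
minimal length requires only $\gamma>1$, whereas a bounded force
requires $\gamma\geq n+2$. The algebras of Refs.~\cite{Gho,NPM} have
$\gamma=2$. They are just strong enough to bound
$\Delta p/\Delta x$, and they leave the nonrelativistic force
unbounded.

We next compute $R=\sup\Delta p/\Delta x$ for an even $f$ with
$p_-=-p_+$ and $M_0<\infty$. Put
\begin{eqnarray}\label{Lam}
\Lambda=\inf_{\psi\in H^1_0(I)}\frac{\|\psi'\|^2}{\|P\psi\|^2}>0 .
\end{eqnarray}
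Since $(\Delta p)^2\leq\langle P^2\rangle$, we have
$R\leq1/(\hbar\sqrt\Lambda)$. The equal mixture of a real $\psi(k)$
and its reflection $\psi(-k)$ has $q=0$ and the same quotient as
$\psi$. Therefore
\begin{eqnarray}\label{R}
R=\frac{1}{\hbar\sqrt\Lambda}.
\end{eqnarray}

In $D$ dimensions, take the rotation invariant algebra with
commuting coordinates $x_i=i\hbar\,\partial/\partial k_i$ and
$p_i=P(|{\bf k}|)k_i/|{\bf k}|$, on the ball $|{\bf k}|<k_+$. With
$p=|{\bf p}|$, it reads
\begin{eqnarray}\label{3d}
[x_i,p_j]=i\hbar\left[\frac{p}{k(p)}
\Big(\delta_{ij}-\frac{p_ip_j}{p^2}\Big)+f(p)\frac{p_ip_j}{p^2}\right].
\end{eqnarray}
The force involves the components $x_1$ and $p_1$ normal to the
screen.

Let $u$ solve $u''=-\Lambda P^2u$ with $u(0)=1$ and $u'(0)=0$. This
even function has no zero in $I$. If it vanished at $\pm k_0$, its
restriction to $|k|\leq k_0$, extended by zero, would minimize
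(\ref{Lam}). It would then solve the differential equation on all of
$I$, which its kink at $k_0$ forbids. So $u$ is positive and
concave, and $w=-u'/u$ satisfies $w'-w^2=\Lambda P^2$, with $w\geq0$
for $k\geq0$. Let $\vartheta$ be the angle between ${\bf k}$ and the
normal, and put $W=w(|{\bf k}|)\cos\vartheta$. Then
\begin{eqnarray}
\frac{\partial W}{\partial k_1}-W^2
=(w'-w^2)\cos^2\vartheta+\frac{w}{|{\bf k}|}\sin^2\vartheta
\geq\Lambda p_1^2 .
\end{eqnarray}
A wave function with finite $\Delta x_1$ belongs to $H^1_0$ on
almost every chord parallel to the normal. After translating to
$\langle x_1\rangle=0$, we apply (\ref{ric}) on each chord and
integrate over the chords. This gives
$(\Delta x_1)^2\geq\hbar^2\Lambda\langle p_1^2\rangle$. Conversely,
the one-dimensional quotient is approached by multiplying a
compactly supported $\psi(k_1)$ by a transverse packet concentrated
near zero. Hence \emph{the supremum of $\Delta p_1/\Delta x_1$ is
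given by} (\ref{R}) \emph{in every dimension}.

As a first application, take $f=1-2\alpha|p|+4\alpha^2p^2$ with
$\alpha>0$. For $p>0$ we have $k=p+\alpha p^2+{\cal O}(\alpha^3)$.
So (\ref{3d}) reduces at order $\alpha^2$ to the three-dimensional
commutator of Ref.~\cite{ADV}, in which $p$ is the modulus of the
momentum. This $f$ is not a polynomial, and (\ref{quad}) does not
apply. Put $z=2\alpha|p|$, so that $f=1-z+z^2\geq3/4$, and choose
the continuous function $W=2\alpha\,\omega(z)\,{\rm sgn}\,p$ with
\begin{eqnarray}
\omega=\frac{z^3}{8}\quad(z\leq1),\qquad
\omega=\frac{(2z-1)^2}{8z}\quad(z\geq1).
\end{eqnarray}
In the two regions we find, respectively,
\begin{eqnarray}
f\frac{d\omega}{dz}-\omega^2\geq\Big(\frac{9}{32}-\frac{1}{64}\Big)z^2,
\qquad
f\frac{d\omega}{dz}-\omega^2=\frac{z^2}{4}+\frac{16z-9}{64z^2}.
\end{eqnarray}
Both are at least $z^2/4$. Hence $dW/dk-W^2\geq4\alpha^4P^2$, and
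$\Lambda\geq4\alpha^4$. Near the ends of $I$ we have
$|P|\sim1/(4\alpha^2\varrho)$, so the optimality of Hardy's constant
gives $\Lambda\leq4\alpha^4$. Thus $R=1/(2\hbar\alpha^2)$.

The symmetrized states that approach this value have
$\Delta p\to\infty$. Mixing them in equal parts with a fixed state
of mean $2q$ shows that the same value is approached at every $q$.
With $\alpha=\alpha_0/M_Pc$ and $M_P^2=\hbar c/G$, we obtain, at
each mean momentum and in any dimension,
\begin{eqnarray}\label{planck}
\sup|F-ma|=\frac{|A(q)|}{c}\,\frac{c^4}{2\alpha_0^2G}.
\end{eqnarray}
The scale $c^4/G$ of Refs.~\cite{Gib,MV} thus appears as a sharp
bound over the states of a test particle, with no use of black hole
geometry.

As a second application, suppose that $f\geq1+\eta^2p^4$ with
$\eta>0$. The choice $W=3\eta^2P^3$ gives
$dW/dk-W^2\geq9\eta^2P^2$, and therefore
\begin{eqnarray}\label{quartic}
\frac{\Delta p}{\Delta x}\leq\frac{1}{3\hbar\eta}.
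\end{eqnarray}
For $f=1+\eta^2p^4$, equality holds in the state
$\psi\propto f^{-3/4}$, which solves $\psi'=-W\psi$. From the
saturated inequality, Bagchi and Fring \cite{BF} obtained
$\hbar\beta\,\Delta p/\Delta x=0.6458$ for
$f=1+\beta p^2+\frac12\beta^2p^4$, and $0.6065$ for
$f=e^{\beta p^2}$. In the first case we may take $\eta=\beta/\sqrt2$.
In the second we may take $\eta=\beta$, because $e^t\geq1+t^2$ for
$t\geq0$. Equation (\ref{quartic}) then bounds the two ratios by
$\sqrt2/3\approx0.471$ and $1/3$. No state reaches either of their
values.

\subsection{Algebras with a minimal length and a maximal momentum}

With a maximal momentum, (\ref{crit}) holds for every $n$, so the
force is always bounded. Its extreme value at a given $q$ follows
from (\ref{lines}). The function ${\cal E}$ is continuous and
positive at zero. Applying (\ref{lines}) to any fixed state shows
that ${\cal E}\to-\infty$ as $\lambda\to-\infty$. Hence it has a
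negative zero $\lambda_0(q)$. There (\ref{lines}) reads
$(\Delta x)^2\geq|\lambda_0|(\Delta p)^2$, with equality in the
ground state, and so
\begin{eqnarray}\label{maxq}
\max|F-ma|=\frac{|A(q)|}{\sqrt{|\lambda_0(q)|}}.
\end{eqnarray}

We can also bound the force in terms of the two cutoffs alone. Let
$f$ be even and nondecreasing in $|p|$, with $p_\pm=\pm p_{\max}$.
Then $P$ is convex on $(0,k_+)$, with $P(0)=0$ and $P'(0)=1$, so
\begin{eqnarray}\label{prof}
|k|\leq|P(k)|\leq\frac{p_{\max}}{k_+}|k| .
\end{eqnarray}
For $P=k$, the even solution of $u''=-\Lambda k^2u$ is
$|k|^{1/2}J_{-1/4}(\sqrt\Lambda\,k^2/2)$. The Dirichlet condition
gives $\sqrt\Lambda=2j/k_+^2$, where $j\approx2.006$ is the first
positive zero of the Bessel function $J_{-1/4}$. Inserting
(\ref{prof}) in (\ref{Lam}) and using $k_+=\pi\hbar/(2\ell)$, we
obtain, in every dimension,
\begin{eqnarray}\label{univ}
\frac{\pi^2}{8j}\,\frac{\hbar}{\ell^2}\;\leq\;
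\sup\frac{\Delta p}{\Delta x}\;\leq\;
\frac{\pi}{4j}\,\frac{p_{\max}}{\ell}.
\end{eqnarray}

Neither side can be improved at given $\ell$ and $p_{\max}$. The
upper profile in (\ref{prof}) is a bounded pointwise limit of
admissible ones whose slope rises only near $k=0$. The lower profile
is such a limit when the slope rises only near $k_+$. Since
$|\psi|^2\leq2k_+\|\psi'\|^2$, the quantity $1/\Lambda$ is
continuous under $L^1$ convergence of $P^2$, and so it converges in
both limits.

In particular, every state of every such algebra obeys
\begin{eqnarray}
|F-ma|\leq\frac{\pi}{4j}\,|A(q)|\,\frac{p_{\max}}{\ell},\qquad
\frac{\pi}{4j}\approx0.39 .
\end{eqnarray}
For $f=(1-\beta p^2)^{-1}$ we have $p_{\max}=1/\sqrt\beta$ and
$k_+=2/(3\sqrt\beta)$, and (\ref{univ}) gives
$0.110<\hbar\beta R<0.167$. The point of smallest $\Delta x$ on the
curve $\Delta x\Delta p=\frac{\hbar}{2}f(\Delta p)$ would give
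$\hbar\beta\,\Delta p/\Delta x=4/9$. This is more than $2.6$ times
the true maximum.

\section{Summary}

The quantum correction to the entropic force depends on the state of
the test particle through $\Delta p/\Delta x$. Earlier force laws
fixed this ratio by saturating the GUP, which no state can do when a
minimal length and a maximal momentum are both present. For every
such algebra we found the exact interval of possible forces at given
mean momentum and position uncertainty, together with the states at
its ends. For large $\Delta x$ we expanded the smallest correction
through order $(\Delta x)^{-6}$ for an arbitrary smooth deformation.
We then showed that a minimal length alone need not bound the force,
and gave the condition under which it does. For even deformations,
the optimal bound on $\Delta p/\Delta x$ is the same in all
dimensions. It equals $c^3/(2\alpha_0^2G)$ for the deformation of
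Ali, Das and Vagenas, and it is at most $\pi p_{\max}/(4j\ell)$ for
monotone deformations with both cutoffs.

The statements about uncertainties follow from the algebra and the
representation of Section 2. Their translation into forces uses the
thermodynamic postulates behind (\ref{force}), which we have assumed
and not derived. The upper bounds treat $f$ as exact at all momenta,
so they can change if terms of higher order are added to it. The
full interval (\ref{law}) was obtained in one dimension, and
algebras with noncommuting coordinates are not covered.

\end{document}
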